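\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{From finite braces to groups of flows: the sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a brace with $p^{n}$ elements, where $p$ is any prime, and write $ann(p^{k})=\{a\in A:p^{k}a=0\}$. We prove that if $n\leq (k+1)(p-1)$, then the factor of $A$ by any ideal containing $ann(p^{k})$ is a group of flows of a left nilpotent pre-Lie ring. The bound on $n$ is optimal for all $p$ and $k$.

We also prove that if the additive group of $A$ has rank less than $p-1$, then $A/ann(p)$ is a group of flows, however large $n$ is. The bound on the rank is optimal, and for $p\geq 7$ the passage to a factor brace cannot be avoided.
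\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $A$ be a brace with $p^{n}$ elements, and write $ann(p^{k})=\{a\in A:p^{k}a=0\}$. Building on \cite{shsm}, Smoktunowicz \cite{back} proved that if $n<p-1$ then $A/ann(p^{4})$ is the group of flows of a left nilpotent pre-Lie ring. In this paper we find the exact range of $n$ in which such a statement holds, for every power $p^{k}$ in place of $p^{4}$.

The group of flows \cite{AG} of a pre-Lie ring with left multiplications $L_{a}$ is given by
\begin{equation}\label{flows}
W(a)=a+\frac{L_{a}(a)}{2!}+\frac{L_{a}^{2}(a)}{3!}+\cdots ,\qquad W(a)\circ b=W(a)+e^{L_{a}}(b).
\end{equation}
For $n<p$ these series stop before $p$ appears in a denominator. For larger $n$ one has to divide $L_{a}^{p-1}$ by $p$. We require this division to be done inside the ring generated by $L_{a}$, and we call a brace \emph{a group of flows} if (\ref{flows}) holds for a suitable choice of the quotients. Details are in Definition 1. Our main result is as follows.

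\begin{theorem}\label{Main}
Let $p$ be a prime, let $k\geq 0$, and let $A$ be a brace of cardinality $p^{n}$, where
\[n\leq (k+1)(p-1).\]
Then for every ideal $I$ of $A$ containing $ann(p^{k})$, the brace $A/I$ is a group of flows of a left nilpotent pre-Lie ring with the same addition.

For every $n>(k+1)(p-1)$ there is a brace $A$ of cardinality $p^{n}$ such that $ann(p^{k})$ is an ideal and $A/ann(p^{k})$ is not a group of flows.
\end{theorem}

For $k=4$ the condition $n<p-1$ of \cite{back} thus becomes $n\leq 5(p-1)$. The ideal $I$ appears because $ann(p^{k})$ need not be an ideal in this range (Remark 2).

Theorem \ref{Main} is deduced from Theorem \ref{ideal}, in which the cardinality of $A$ is unrestricted. The same is true of the next result. The \emph{rank} of a finite abelian group is its minimal number of generators.

\begin{theorem}\label{rank}
Let $A$ be a finite brace whose additive group is a $p$-group of rank less than $p-1$. Then $ann(p)$ is an ideal, and $A/ann(p)$ is a group of flows of a left nilpotent pre-Lie ring with the same addition. This pre-Lie ring and the map $\Omega =W^{-1}$ are given by
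\begin{align*}
\Omega ([a])&=[a-\tfrac12\,a*a+\tfrac13\,a*(a*a)-\cdots ],\\
\Omega ([a])\cdot [b]&=[a*b-\tfrac12\,a*(a*b)+\tfrac13\,a*(a*(a*b))-\cdots ],
\end{align*}
where $[a]=a+ann(p)$ and the series are evaluated as in Section \ref{secflows}.
\end{theorem}

For rank $p-1$ the conclusion fails even if $ann(p)$ is replaced by $ann(p^{k})$ with any fixed $k$ (Proposition \ref{cyclo}). For $p\geq 7$ it fails if $A/ann(p)$ is replaced by $A$ (Proposition \ref{needed}).

The use of groups of flows to construct braces goes back to Rump \cite{Rump}; see also \cite{passage}. Trappeniers \cite{Tr} removed the factor from the theorem of \cite{back} by showing that every brace of cardinality at most $p^{p-1}$ is a group of flows. This is the positive part of Theorem \ref{Main} for $k=0$, and we use it. For finite braces of $p$-power cardinality his correspondence requires left nilpotency class less than $p$, whereas our braces can have arbitrarily large class. The closest result for large class is due to Smoktunowicz \cite{nonLaz}. Her hypotheses hold, for example, when the rank is less than $(p-1)/4$. She shows that if $p^{k(p-1)}A=0$, then $A/ann(p^{4k})$ comes from a pre-Lie ring by a formula resembling (\ref{flows}). The power of $p$ which is lost there grows with the exponent of $A$. In Theorem \ref{rank} only one factor $p$ is lost.

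The condition on the rank in Theorem \ref{rank} appears in \cite{FCC,Ba}, where it is shown to force additive and multiplicative orders of elements to agree. As in \cite{Rump,Tr}, our pre-Lie ring consists of logarithms of affine maps. To define them we lift these maps to a $p$-adic lattice. A Lie correspondence is known for torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$ \cite{GK}, but the lifted group has dimension up to $(p-1)(p-2)$. The main step, Proposition \ref{powerful}, shows that a sufficiently large subgroup of it is nevertheless powerful. The results which we quote are stated in Section \ref{secquoted}.

\section{Groups of flows of finite pre-Lie rings}\label{secflows}

Throughout the paper $q=p-1$, and $\Z_{p}$ is the ring of $p$-adic integers. A brace is an abelian group $(A,+)$ with a second group operation $\circ $ such that the maps $\lambda _{a}(b)=a\circ b-a$ are additive. Then $\lambda _{a\circ b}=\lambda _{a}\lambda _{b}$. We put $T_{a}=\lambda _{a}-1$ and $a*b=T_{a}(b)$. A left ideal is an additive subgroup invariant under all $\lambda _{a}$. An ideal $I$ is a left ideal which is normal in $(A,\circ )$, and it satisfies $I*A\subseteq I$. A pre-Lie ring is an abelian group with a biadditive product whose left multiplications $L_{a}(b)=a\cdot b$ satisfy
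\[L_{a}L_{b}-L_{b}L_{a}=L_{a\cdot b-b\cdot a}.\]
It is left nilpotent if the $L_{a}$ generate a nilpotent ring.

Let $\mathcal D$ be the ring of series $\sum c_{m}t^{m}\in \Q_{p}[[t]]$ with $p^{\lfloor m/q\rfloor }c_{m}\in \Z_{p}$ for all $m$. Writing $s=t^{q}/p$, we have $\mathcal D=\Z_{p}[[t,s]]/(t^{q}-ps)$. The exponent of $p$ in $(m+1)!$ is at most $m/q$, so $\mathcal D$ contains
\[\phi (t)=\frac{e^{t}-1}{t},\qquad \psi (t)=\frac{\log (1+t)}{t},\qquad \chi (t)=\frac{(1+t)^{p}-1}{pt}.\]
Let $L,S$ be commuting endomorphisms of a finitely generated $\Z_{p}$-module, both nilpotent modulo $p$, with $pS=L^{q}$. Then $t\mapsto L$, $s\mapsto S$ defines a ring homomorphism on $\mathcal D$, which we write as $f\mapsto f(L)$. It has the following properties.
\begin{itemize}
\item[(F1)] If $S\in L\Z_{p}[L]$ and $f(0)=1$, then $f(L)$ is invertible, and both $f(L)$ and its inverse lie in $1+L\Z_{p}[L]$.
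\item[(F2)] If $T=L\phi (L)$ and $T^{q}/p$ is read as $S\phi (L)^{q}$, then $\psi (T)\phi (L)=1$. The same holds with $\phi $ and $\psi $ exchanged. Indeed, these are identities in $\mathcal D$.
\item[(F3)] The map induced by $f(L)$ on the factor module by $ann(p)$ is independent of $S$, because all possible $S$ induce the same map there.
\end{itemize}

{\bf Definition 1.} Let $(A,+,\cdot )$ be a left nilpotent pre-Lie ring of $p$-power cardinality. A brace $(A,+,\circ )$ is \emph{a group of flows} of this pre-Lie ring if for each $a\in A$ one can choose $S_{a}\in L_{a}\Z[L_{a}]$ with $pS_{a}=L_{a}^{p-1}$, in such a way that $W(a)=\phi (L_{a})(a)$ defines a bijection of $A$ and
\[\lambda _{W(a)}=1+L_{a}\phi (L_{a})\quad \text{for all }a\in A.\]

These are the formulas (\ref{flows}). If $L_{a}^{p-1}=0$ for all $a$, as happens when $|A|\leq p^{p-1}$, then the choice $S_{a}=0$ gives the group of flows used in \cite{passage,back,Tr}.

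\medskip
{\em Remark 1.} By (F3), the choice of the $S_{a}$ has no effect on (\ref{flows}) modulo $ann(p)$. In particular, the pre-Lie ring of Theorem \ref{rank} gives the multiplication of $A$ modulo $ann(p^{2})$ for \emph{every} choice.

Some choice has to be allowed if reductions of $p$-adic groups of flows are to be groups of flows. Let $p\geq 7$ and $\varepsilon \in \{0,1\}$. On $\Z_{p}x\oplus \Z_{p}[t]/(t^{p-3}-\varepsilon p^{2})$ define a pre-Lie product by $x\cdot v=tv$ for $v$ in the second summand, with all other products zero. The two pre-Lie rings agree modulo $p^{2}$. Their groups of flows do not, since $x\circ v=x+e^{t}v$ and $e^{t}$ contains the term $t^{p}/p!=\varepsilon p^{2}t^{3}/p!$.

\section{Relations between commutators and $ann(p^{j})$}

The next lemma will serve as a substitute for $ann(p^{j})$ being an ideal.

\begin{lemma}\label{comm}
Let $A$ be a brace of $p$-power cardinality, let $j\geq 1$, and let $I$ be an ideal with $|I|<p^{2jq}$. Suppose that $a\in I\cap ann(p^{j})$ lies in the commutator subgroup of $(A,\circ )$. Then $a*b\in ann(p^{j})$ for all $b\in A$.
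\end{lemma}
\begin{proof}
Let $\Delta $ be the ring generated by the maps $T_{b}$, $b\in A$. As $(A,\circ )$ is a $p$-group, $\Delta ^{l}$ annihilates every quotient of left ideals which has at most $p^{l}$ elements. Since $a$ is a product of commutators, $T_{a}\in \Delta ^{2}$. Put
\[\Theta =\sum_{i=0}^{p^{j}-1}\lambda _{a}^{i}=\sum_{i=1}^{p^{j}}\binom{p^{j}}{i}T_{a}^{i-1}.\]
Then $a^{\circ p^{j}}=\Theta (a)$ and $a^{\circ p^{j}}*b=\Theta (a*b)$. We claim that
\begin{equation}\label{theta}
(\Theta -p^{j})Y\subseteq p^{j}\Delta Y\quad \text{for every left ideal }Y\subseteq I.
\end{equation}
Let $2\leq i\leq p^{j}$ and let $p^{s}$ be the largest power of $p$ dividing $i$. Then $p^{j-s}$ divides $\binom{p^{j}}{i}$. If $s=0$, the $i$-th summand clearly maps $Y$ into $p^{j}\Delta Y$. Let $s\geq 1$. The orders of the groups $p^{l}Y/p^{l+1}Y$ do not increase with $l$, so
\[|p^{j-s}Y/p^{j}Y|\leq |Y|^{s/j}<p^{2sq}.\]
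Hence $\Delta ^{2sq}p^{j-s}Y\subseteq p^{j}\Delta Y$. Since $i-1\geq p^{s}-1\geq sq$, we have $T_{a}^{i-1}\in \Delta ^{2sq}$. This proves (\ref{theta}).

Taking $Y=I\cap ann(p^{j})$, we see that $\Theta $ annihilates $I\cap ann(p^{j})$. Taking $Y=\Delta ^{l}I$ and using decreasing induction on $l$, we get $p^{j}I\subseteq \Theta (I)$. Comparing cardinalities, the kernel of $\Theta $ on $I$ is exactly $I\cap ann(p^{j})$. Now $a^{\circ p^{j}}=\Theta (a)=0$, so $\Theta (a*b)=0$. As $a*b\in I$, the result follows.
\end{proof}

\section{Lifting groups of affine maps}\label{seclift}

In Sections \ref{seclift}--\ref{secrecover} the prime $p$ is odd, $B$ is a finite abelian $p$-group of rank $r\leq p-2$, and $G$ is a $p$-subgroup of the group $\Aff (B)$ of invertible affine maps of $B$. We write $\bar B=B/ann(p)$.

Write $B=M/N$ with $M=\Z_{p}^{r}$ and $N\subseteq pM$. Put $\bar N=p^{-1}N$, so that $\bar B=M/\bar N$, and let $\hat M=M\oplus \Z_{p}e$. Define
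\[E=\{x\in \operatorname{End}(\hat M):x\hat M\subseteq M,\ xN\subseteq N\},\qquad J=\Hom (\hat M,N),\qquad \bar J=p^{-1}J.\]
Both $J$ and $\bar J$ are ideals of the ring $E$. In particular $J\subseteq pE$ and $J^{2}\subseteq pJ$.

An element $g\in 1+E$ induces the affine map $b\mapsto g(e+b)-e$ of $B$. Every affine map arises in this way, and it determines $g$ modulo $J$. Let $\tilde G$ be the set of those $g$ which induce elements of $G$. It is a closed pro-$p$ subgroup of $GL(\hat M)$, and $\tilde G/(1+J)=G$.

\begin{lemma}\label{lift}
Let $g=1+x\in \tilde G$, and let $x_{0}$ be the restriction of $x$ to $M$. Then
\[\log g=\psi (x_{0})x\in E,\qquad g^{p}-1=p\chi (x_{0})x\in pE.\]
For $v\in \hat M$, the conditions $xv\in \bar N$, $(\log g)v\in \bar N$ and $(g^{p}-1)v\in N$ are equivalent.

Consequently, for $h\in G$ we have $h^{p}(0)=0$ if and only if $ph(0)=0$, and $h^{p}=1$ if and only if $h$ acts trivially on $\bar B$.
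\end{lemma}
\begin{proof}
The characteristic polynomial of $x_{0}$ is congruent to $t^{r}$ modulo $p$. Since $r<q$, the Cayley--Hamilton theorem gives $x_{0}^{q}/p\in x_{0}\Z_{p}[x_{0}]$. The two formulas now follow from $x^{m}=x_{0}^{m-1}x$. By (F1), $\psi (x_{0})$ and $\chi (x_{0})$ are automorphisms of $M$ which map $\bar N$ onto itself. This gives the remaining assertions.
\end{proof}

For a group $Y$, we denote by $\gamma _{i}(Y)$ the terms of its lower central series and by $Y^{p}$ the subgroup generated by its $p$-th powers. We will use the following condition, in which regularity is meant in the sense of P.~Hall (see Section \ref{secquoted}):
\begin{equation}\tag{R}
G\text{ is regular and }|\gamma _{2}(G):\gamma _{2}(G)^{p}|\leq p^{p-2}.
\end{equation}
Condition (R) passes to factor groups. By Theorem \ref{regular}, it implies that $\gamma _{2}(G)$ has at most $p^{p-2}$ elements of order dividing $p$, and hence that $|Y:Y^{p}|\leq p^{p-2}$ for all $Y\leq \gamma _{2}(G)$. The next lemma is a form of one of Hall's criteria for regularity.

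\begin{lemma}\label{R}
A finite $p$-group $K$ such that $\gamma _{2}(K)$ has at most $p^{p-2}$ elements of order dividing $p$ satisfies {\rm (R)}.
\end{lemma}
\begin{proof}
The hypothesis passes to subgroups, so by induction all proper subgroups of $K$ are regular. For $Y\leq K$, Theorem \ref{regular} then gives $|\gamma _{2}(Y):\gamma _{2}(Y)^{p}|\leq p^{p-2}$, and so $\gamma _{p}(Y)\leq \gamma _{2}(Y)^{p}$. By Theorem \ref{Hall}(1), $K$ is regular.
\end{proof}

\section{Some properties of $p$-th powers}

We begin with a fact from linear algebra.

\begin{lemma}\label{pencil}
Let $V,V'$ be $\F_{p}$-spaces of dimension less than $p$. Suppose that $x$ and $y$ act on each of them as linear maps which generate a nilpotent ring. For indeterminates $\alpha ,\beta $ put $X=\alpha x+\beta y$, and put $D(u)=Xu-uX$ for $u\in \Hom (V,V')[\alpha ,\beta ]$. If $\sigma ,w,w'\in \Hom (V,V')$ satisfy
\[D^{q}(w)=\beta ^{q}\sigma ,\qquad D^{q}(w')=\alpha ^{q}\sigma ,\]
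then $\sigma =0$.
\end{lemma}
\begin{proof}
Suppose that $\sigma \neq 0$. In characteristic $p$ we have
\[D^{q}(u)=\sum_{i=0}^{q}X^{i}uX^{q-i},\qquad D^{p}(u)=X^{p}u-uX^{p}=0.\]
Hence $D(\sigma )=0$, so $\sigma $ commutes with $x$ and $y$. Let $K=\F_{p}(\alpha ,\beta )$, and let $m$ be the least number with $X^{m}=0$ on $V'_{K}=K\otimes V'$. After transposing all maps if necessary, we may assume that $X^{m}=0$ on $K\otimes V$ as well. Put $j=p-m\geq 1$. Only the terms with $i\geq j$ can be nonzero in the sum above.

The image of $\sigma $ is invariant under $x$ and $y$, so it contains a vector $v=\sigma (v_{0})\neq 0$ with $xv=yv=0$. Applying the two assumed equations to $v_{0}$, we obtain
\[\beta ^{q}v=Xs,\qquad \alpha ^{q}v=Xs',\]
where $s,s'\in X^{j-1}V'_{K}$ are homogeneous polynomials of degree $q-1$ in $\alpha ,\beta $ with coefficients in $V'$.

On $V'_{K}$ the map $X$ has a Jordan block of size $m$, and its other blocks have size at most $p-1-m=j-1$. So $\ker X\cap X^{j-1}V'_{K}$ has dimension at most one, and it therefore equals $Kv$. It contains $\alpha ^{q}s-\beta ^{q}s'$. Thus the image of $s$ in $(V'/\F_{p}v)[\alpha ,\beta ]$ is divisible by $\beta ^{q}$. As $s$ has degree $q-1$, this image is zero. So $s\in Kv$ and $\beta ^{q}v=Xs=0$, a contradiction.
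\end{proof}

Let $\tilde P$ be the preimage of $G^{p}$ in $\tilde G$. If $G$ is regular, then Theorem \ref{regular} and Lemma \ref{lift} give
\begin{equation}\label{Ptilde}
\tilde P=\bigcup_{g\in \tilde G}g^{p}(1+J)=\bigcup_{g\in \tilde G}(g^{p}+J)\subseteq 1+pE.
\end{equation}
The maps $\log :1+pE\rightarrow pE$ and $\exp :pE\rightarrow 1+pE$ are mutually inverse. Both preserve congruence modulo $J$, since $x,y\in pE$ and $x-y\in J$ imply $x^{m}-y^{m}\in p^{m-1}J$. The same holds with $pJ$ in place of $J$.

\begin{proposition}\label{powerful}
If $G$ satisfies {\rm (R)}, then $[\tilde P,\tilde P]\leq \tilde P^{p}$.
\end{proposition}
\begin{proof}
Let $\Gamma $ be the finite $p$-group $\tilde G/(1+pJ)$, and let $P$ and $U$ be the images of $\tilde P$ and $1+J$ in $\Gamma $. Every element of $1+pJ=\exp (pJ)$ is the $p$-th power of an element of $1+J$. So it is enough to show that $[P,P]\leq P^{p}$. We write $[g,h]=ghg^{-1}h^{-1}$ and $\gamma _{i}=\gamma _{i}(\Gamma )$, and $[Y,{}_{m}\Gamma ]$ stands for $[Y,\Gamma ,\ldots ,\Gamma ]$ with $m$ copies of $\Gamma $.

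The group $\Gamma $ acts on $V=\hat M/p\hat M$ and on $V'=N/pN$, which have dimensions at most $q$ and $q-1$. Since $J^{2}\subseteq pJ$, we can identify $U$ with the additive group $J/pJ=\Hom (V,V')$. By (\ref{Ptilde}), $P$ acts trivially on $V$ and $V'$, so $U$ is central in $P$. Moreover, each element of $P$ has the form $g^{p}u$ with $u\in U$. It therefore suffices to prove that
\begin{equation}\label{goal}
[g^{p},h^{p}]\in P^{p}\quad \text{for all }g,h\in \Gamma .
\end{equation}

For $h\in \Gamma $ and $u\in U$ put
\[\partial _{h}u=huh^{-1}-u=((h-1)u-u(h-1))h^{-1}.\]
Then $\partial _{h}^{p}=\partial _{h^{p}}=0$. Let $\mathfrak a$ be the augmentation ideal of $\F_{p}[\Gamma ]$. Since $\mathfrak a^{q-1}V'=0$ and $\mathfrak a^{q}V=0$, the compositions of maps $\mathfrak a^{i}U\mathfrak a^{j}$ vanish for $i+j\geq 2q$. Hence $[U,{}_{2q}\Gamma ]=1$. Define the normal subgroups
\[H=\gamma _{2}^{p},\qquad U^{0}=\{u\in U:\partial _{h_{1}}\cdots \partial _{h_{q}}u=0\text{ for all }h_{1},\ldots ,h_{q}\in \Gamma \}.\]
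Then $H\leq P$ and $[U,{}_{q}\Gamma ]\leq U^{0}$.

\medskip
{\bf Part 1.} We show that
\begin{equation}\label{H}
[H,{}_{q}\Gamma ]\leq P^{p},\qquad H\cap U\leq U^{0}.
\end{equation}
By (R) we have $|\gamma _{i}(G):\gamma _{i}(G)^{p}|\leq p^{q-1}$ for $i\geq 2$, and so
\begin{equation}\label{gamma}
\gamma _{i+q-1}\leq \gamma _{i}^{p}U\quad \text{for }i\geq 2.
\end{equation}
Let $Y\leq \gamma _{2}$ be normal in $\Gamma $. The three subgroup lemma gives $[\Gamma ,{}_{p}Y]\leq [[Y,\Gamma ],{}_{q}\gamma _{2}]\leq [Y,{}_{2q+1}\Gamma ]$. By Theorem \ref{Hall}(2) and induction on $m\geq 1$,
\begin{equation}\label{Yp}
[Y^{p},{}_{m}\Gamma ]\leq [Y,{}_{m}\Gamma ]^{p}\,[Y,{}_{2q+m}\Gamma ].
\end{equation}
Since $\gamma _{q+1}\leq HU\leq P$ by (\ref{gamma}), taking $Y=\gamma _{2}$ gives
\[[H,{}_{q}\Gamma ]\leq \gamma _{q+2}^{p}\gamma _{3q+2}\leq P^{p}[HU,{}_{2q+1}\Gamma ]\leq P^{p}[H,{}_{q+1}\Gamma ].\]
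As $\Gamma $ is nilpotent, the first inclusion in (\ref{H}) follows.

By (R), the set $Z=\{g\in \gamma _{2}:g^{p}\in U\}$ is a normal subgroup with $|ZU/U|\leq p^{q-1}$. Hence $[Z,{}_{q}\Gamma ]\leq U$, and (\ref{Yp}) gives $[Z^{p},{}_{q}\Gamma ]\leq U^{p}[U,{}_{2q}\Gamma ]=1$. Thus $Z^{p}\leq U^{0}$.

Now let $g\in \gamma _{2}$ and $h\in \gamma _{i}$ with $i\geq 2$. By (\ref{gamma}),
\[\gamma _{p}(\langle g,h\rangle )\leq \gamma _{i+2q}\leq [\gamma _{i+1}^{p}U,{}_{q}\Gamma ]\leq \gamma _{i+1}^{p}U^{0}.\]
So Theorem \ref{Hall}(1) gives $g^{p}h^{p}\equiv (gh)^{p}$ modulo $\gamma _{i+1}^{p}U^{0}$. Using this repeatedly, an element which is the $p$-th power of an element of $\gamma _{2}$ modulo $\gamma _{i}^{p}U^{0}$ is also such a power modulo $\gamma _{i+1}^{p}U^{0}$. By induction on $i$, every element of $H$ lies in $g^{p}U^{0}$ for some $g\in \gamma _{2}$. If this element is in $U$ then $g\in Z$, so it is in $U^{0}$. This proves (\ref{H}).

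\medskip
{\bf Part 2.} We construct a map $\kappa :\Gamma \times \Gamma \rightarrow U$ such that
\begin{itemize}
\item[(i)] $\kappa (gg',h)=\kappa (g,h)+\kappa (g',h)$ and $\kappa (h,h)=0$;
\item[(ii)] $\kappa (g,h)\equiv [g^{p},h^{p}]$ modulo $P^{p}$, and modulo $P^{p}$ the map $\kappa $ is a homomorphism in each variable.
\end{itemize}
Since $G$ is regular, the $p$-th power map is an endomorphism of $\Gamma /HU=G/\gamma _{2}(G)^{p}$. It kills commutators, so its image $P/HU$ is central. Thus $[P,\Gamma ]\leq HU$.

Let $U^{*}=U/U^{0}$, with $\Gamma $ acting by conjugation. Write $[g^{p},h]\in uH$ with $u\in U$, and let $c_{g}(h)$ be the image of $u$ in $U^{*}$. It is well defined by (\ref{H}). The identity $[g^{p},hh']=[g^{p},h]\,h[g^{p},h']h^{-1}$ gives
\begin{equation}\label{cocycle}
c_{g}(hh')=c_{g}(h)+h\cdot c_{g}(h').
\end{equation}
Since $\partial _{h}^{q}$ kills $U^{0}$, it induces a map $U^{*}\rightarrow U$. We define
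\[\kappa (g,h)=\partial _{h}^{q}c_{g}(h).\]
The map $y\mapsto [y,h]H$ is a homomorphism from $P$ to $UH/H$, because $U$ is central in $P$, and it is trivial on $H$. Also $(gg')^{p}\in ug^{p}g'^{p}H$ for some $u\in U$. Hence $c_{gg'}(h)-c_{g}(h)-c_{g'}(h)\in \partial _{h}U^{*}$. As $\partial _{h}^{p}=0$ and $c_{h}(h)=0$, we obtain (i).

By Theorem \ref{Hall}(2) and (\ref{H}), $[\Gamma ^{p},H]\leq [\Gamma ,H]^{p}[H,{}_{p}\Gamma ]\leq P^{p}$. So the image of $HU$ in $P/P^{p}$ is central and elementary abelian. In this $\F_{p}[\Gamma ]$-module, $[g^{p},h^{p}]$ is obtained from $[g^{p},h]$ by applying $1+h+\cdots +h^{q}=(h-1)^{q}$. This operator kills the image of $H$ by (\ref{H}), which proves the congruence in (ii). Since $[P,P]\leq HU$, commutation modulo $P^{p}$ is a homomorphism in each variable on $P/HU$. As $g\mapsto g^{p}HU$ is a homomorphism, (ii) follows.

\medskip
{\bf Part 3.} Fix $g,h\in \Gamma $. Put $x=\log g$ and $y=\log h$ in $\mathfrak a/\mathfrak a^{p}$, where $\log $ and $\exp $ are now truncated below degree $p$. This algebra acts on $V$ and $V'$. For $z=(\alpha ,\beta )\in \F_{p}^{2}$ put $X_{z}=\alpha x+\beta y$, and put $D_{z}(u)=X_{z}u-uX_{z}$ for $u\in U$.

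By Theorem \ref{Lazard} there is $k_{z}\in \Gamma $ with $\log k_{z}=X_{z}$. As $\mathfrak a/\mathfrak a^{2}\cong \Gamma /\Gamma ^{p}\gamma _{2}$, we have
\begin{equation}\label{kz}
k_{z}\equiv g^{\alpha }h^{\beta }\quad \text{modulo }\Gamma ^{p}\gamma _{2}.
\end{equation}
We claim that for each nonzero $t\in \F_{p}^{2}$ there is $b_{t}\in U$ such that
\begin{equation}\label{bt}
\kappa (k_{t},k_{z})=\det (t,z)\,D_{z}^{q}(b_{t})\quad \text{for all }z\in \F_{p}^{2}.
\end{equation}

First we check that $\partial _{k_{z}}^{q}=D_{z}^{q}$ on $U$. Let $\ell $ and $\rho $ be left and right multiplication by $X_{z}$. They commute, $D_{z}=\ell -\rho $, $D_{z}^{p}=0$, and all monomials of degree at least $2q$ in $\ell ,\rho $ vanish. We have
\[\partial _{k_{z}}=\exp (\ell )\exp (-\rho )-1=D_{z}(1+D_{z}f)+f',\]
where $f$ is a polynomial in $D_{z}$ and $f'$ is a combination of monomials of degree at least $p$. In the $q$-th power of the right-hand side, the terms involving $f'$ have degree at least $p+q-1=2q$. What remains is $D_{z}^{q}(1+D_{z}f)^{q}=D_{z}^{q}$.

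By (\ref{cocycle}), the linear map $d_{t}:\mathfrak a\rightarrow U^{*}$ with $d_{t}(k-1)=c_{k_{t}}(k)$ for $k\in \Gamma $ is a homomorphism of left $\F_{p}[\Gamma ]$-modules. It vanishes on $\mathfrak a^{p}$, because $[U,{}_{q}\Gamma ]\leq U^{0}$. Applying it to $X_{z}=\log k_{z}$ gives
\[d_{t}(X_{z})=\sum_{i=0}^{q-1}\frac{(-1)^{i}}{i+1}\,\partial _{k_{z}}^{i}c_{k_{t}}(k_{z}).\]
Hence $d_{t}(X_{t})=0$ and $\partial _{k_{z}}^{q}d_{t}(X_{z})=\kappa (k_{t},k_{z})$. The map $z\mapsto d_{t}(X_{z})$ is linear and vanishes at $t$, so it equals $\det (t,z)(b_{t}+U^{0})$ for some $b_{t}\in U$. This proves (\ref{bt}).

\medskip
{\bf Part 4.} Let $\mathcal T$ consist of the $p+1$ vectors $(0,1)$ and $(1,\tau )$, $\tau \in \F_{p}$. A homogeneous polynomial of degree $q$ in two variables is determined by its values on $\mathcal T$. The sum of these values is zero, since $\sum_{\tau }\tau ^{i}$ is $0$ for $0\leq i<q$ and $-1$ for $i=q$.

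Let $z\in \mathcal T$. By (i) and (\ref{kz}), the map $t\mapsto \kappa (k_{t},k_{z})$ is linear and vanishes at $z$. So it equals $\det (t,z)\omega _{z}$ for some $\omega _{z}\in U$. By (ii), $\omega _{z}\equiv [g^{p},h^{p}]$ modulo $P^{p}$. Since $|\mathcal T|=p+1$,
\[\sigma :=\sum_{z\in \mathcal T}\omega _{z}\equiv [g^{p},h^{p}]\quad \text{modulo }P^{p}.\]
By (\ref{bt}), $D_{z}^{q}(b_{t})=\omega _{z}$ for distinct $t,z\in \mathcal T$. The function $z\mapsto D_{z}^{q}(b_{t})$ is a homogeneous polynomial of degree $q$, so its values on $\mathcal T$ sum to zero. Therefore $D_{t}^{q}(b_{t})=\omega _{t}-\sigma $.

For a homogeneous polynomial $F\in \F_{p}[\alpha ,\beta ]$ of degree $q$, put $w_{F}=-\sum_{t\in \mathcal T}F(t)b_{t}$. Then for $z\in \mathcal T$,
\[D_{z}^{q}(w_{F})=-\Big(\sum_{t\in \mathcal T}F(t)\Big)\omega _{z}+F(z)\sigma =F(z)\sigma .\]
Both sides are homogeneous of degree $q$, so this is an identity of polynomials. Taking $F=\beta ^{q}$ and $F=\alpha ^{q}$, Lemma \ref{pencil} gives $\sigma =0$. This proves (\ref{goal}).
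\end{proof}

\section{Constructing pre-Lie rings from logarithms}\label{secrecover}

\begin{lemma}\label{Lie}
If $G$ satisfies {\rm (R)}, then the set $\mathcal L=\log \tilde G+\bar J$ is a Lie subring of $E$.
\end{lemma}
\begin{proof}
We use Lazard's limit formulas, as in \cite{DDMS}. By (\ref{Ptilde}), $\log \tilde P=p\log \tilde G+J=p\mathcal L$. This set is compact and closed under negation. Let $g,h\in \tilde P$. By Proposition \ref{powerful} and Theorem \ref{DDMS}, for each $m$ there are $u_{m},v_{m}\in \tilde P$ with
\[g^{p^{m}}h^{p^{m}}=u_{m}^{p^{m}},\qquad [g^{p^{m}},h^{p^{m}}]=v_{m}^{p^{2m+1}}.\]
Put $X=\log g$ and $Y=\log h$. Expanding $g^{p^{m}}=\exp (p^{m}X)$ and $h^{p^{m}}=\exp (p^{m}Y)$, we find that $\log u_{m}\rightarrow X+Y$ and $p\log v_{m}\rightarrow XY-YX$. Hence $X+Y\in p\mathcal L$ and $XY-YX\in p^{2}\mathcal L$ for all $X,Y\in p\mathcal L$. Dividing by $p$ and by $p^{2}$ gives the result.
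\end{proof}

\begin{proposition}\label{affine}
Suppose that $G$ satisfies {\rm (R)}. Let $(\bar B,+,\circ )$ be a brace such that the image $\bar G$ of $G$ in $\Aff (\bar B)$ is the group of maps $b\mapsto a\circ b$, $a\in \bar B$. Then this brace is a group of flows of a left nilpotent pre-Lie ring.
\end{proposition}
\begin{proof}
Consider the Lie ring $\mathfrak g=\mathcal L/\bar J$. For $g,h\in \tilde G$ we have
\[\log g-\log h\in \bar J\iff g^{p}-h^{p}\in J\iff (g^{-1}h)^{p}\in 1+J\iff g^{-1}h\in 1+\bar J.\]
Here the first step uses $p\log g=\log g^{p}$, the second uses Theorem \ref{regular}, and the third uses Lemma \ref{lift}. So $\log $ induces a bijection $\bar G\rightarrow \mathfrak g$, and $|\mathfrak g|=|\bar B|$.

The map $X\mapsto Xe+\bar N$ induces an additive map $\mathfrak g\rightarrow \bar B$. If $(\log g)e\in \bar N$, then by Lemma \ref{lift} the image of $g$ in $\bar G$ fixes $0$, so it is the identity and $\log g\in \bar J$. The map is therefore injective, hence bijective.

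For $a\in \bar B$ choose $g_{a}\in \tilde G$ such that $X_{a}=\log g_{a}$ satisfies $X_{a}e+\bar N=a$. Let $L_{a}$ be the endomorphism of $\bar B$ induced by $X_{a}$, and put $a\cdot b=L_{a}(b)$. This product is biadditive. The element $X_{a}X_{b}-X_{b}X_{a}$ lies in $\mathcal L$ and sends $e$ to $a\cdot b-b\cdot a$ modulo $\bar N$. So it is congruent to $X_{a\cdot b-b\cdot a}$ modulo $\bar J$, which gives the pre-Lie identity.

Let $W(a)\in \bar B$ be the element such that $g_{a}$ induces the map $b\mapsto W(a)\circ b$. By the first paragraph, $W$ is a bijection. By Lemma \ref{lift} and (F1), $L_{a}\in T_{W(a)}\Z[T_{W(a)}]$. The maps $T_{b}$ generate a nilpotent ring, since $\bar G$ is a $p$-group. Hence the pre-Lie ring is left nilpotent.

Finally, let $Y$ be the restriction of $X_{a}$ to $M$. It is nilpotent modulo $p$, so $Y^{q}/p\in Y\Z_{p}[Y]$ by the Cayley--Hamilton theorem. Thus $Y^{q}/p$ induces on $\bar B$ a map $S_{a}\in L_{a}\Z[L_{a}]$ with $pS_{a}=L_{a}^{q}$. By (F2), $g_{a}=1+\phi (Y)X_{a}$. Applying this to $e$ and to $M$ gives $W(a)=\phi (L_{a})(a)$ and $\lambda _{W(a)}=1+L_{a}\phi (L_{a})$, as required.
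\end{proof}

\section{Factor braces and groups of flows}

\begin{theorem}\label{ideal}
Let $A$ be a brace of $p$-power cardinality, let $k\geq 1$, and let $I$ be an ideal of $A$ with $ann(p^{k})\subseteq I$ and $|I|<p^{k(p-1)}$. Then $A/I$ is a group of flows of a left nilpotent pre-Lie ring.
\end{theorem}
\begin{proof}
Put $j=k-1$, and let $r$ be the rank of the abelian group $B_{0}=A/ann(p^{j})$. Then $p^{r}=|ann(p^{k})/ann(p^{j})|$. The orders of the groups $ann(p^{i+1})/ann(p^{i})$ do not increase with $i$, so $p^{kr}\leq |I|$ and $r\leq p-2$. If $p=2$ this gives $A=I$. So we may assume that $p$ is odd.

Since $ann(p^{j})$ is a left ideal, the maps $b\mapsto a\circ b$ induce a $p$-subgroup $G_{0}$ of $\Aff (B_{0})$. Suppose that $g\in \gamma _{2}(G_{0})$ fixes $0$. Then $g$ is induced by an element $a$ of the commutator subgroup of $(A,\circ )$, and $a\in ann(p^{j})$. If $j=0$ then $a=0$. If $j\geq 1$ then $k\leq 2j$, so Lemma \ref{comm} gives $a*A\subseteq ann(p^{j})$. In both cases $g=1$.

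It follows that $g\mapsto g(0)$ is injective on $\gamma _{2}(G_{0})$. By Lemma \ref{lift}, $g^{p}=1$ implies $pg(0)=0$. So $\gamma _{2}(G_{0})$ has at most $p^{r}$ elements of order dividing $p$, and $G_{0}$ satisfies (R) by Lemma \ref{R}.

Now consider the left ideal $C=pI+ann(p^{j})$. The group $B=A/C$ has rank at most $r$. The image $G$ of $G_{0}$ in $\Aff (B)$ satisfies (R). Moreover,
\[\{a\in A:pa\in C\}=I+ann(p^{k})=I,\]
so $\bar B=A/I$. The result follows from Proposition \ref{affine}.
\end{proof}

{\bf Proof of Theorem \ref{Main}.} If $|A/I|\leq p^{p-1}$, apply Theorem \ref{Trap}. Otherwise $|I|<p^{n-(p-1)}\leq p^{k(p-1)}$, so $k\geq 1$ and Theorem \ref{ideal} applies. The second assertion is Proposition \ref{cyclo} below. \qed

\medskip
{\bf Proof of Theorem \ref{rank}.} For $p=2$ we have $A=0$, so let $p$ be odd. Apply Lemma \ref{lift} with $B=A$ and with $G$ the group of maps $b\mapsto a\circ b$. It shows that $pa=0$ if and only if $a^{\circ p}=0$, and that this holds if and only if $a$ acts trivially on $A/ann(p)$. So the left ideal $ann(p)$ is normal in $(A,\circ )$, and it is an ideal. Now apply Theorem \ref{ideal} with $k=1$ and $I=ann(p)$. In its proof $B=A$, and the equation $\log g=\psi (x_{0})x$ of Lemma \ref{lift} gives
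\[\Omega ([a])=[\psi (T_{a})(a)],\qquad \Omega ([a])\cdot [b]=[\psi (T_{a})(a*b)].\]
These are the stated series. By (F3) they do not depend on the choice of $T_{a}^{q}/p$. \qed

\section{Braces which are not groups of flows}

\begin{proposition}\label{cyclo}
Let $p$ be a prime, $k\geq 0$ and $n>(k+1)(p-1)$. There is a brace $A$ of cardinality $p^{n}$, with additive group of rank $p-1$, such that $ann(p^{k})$ is an ideal and $A/ann(p^{k})$ is not a group of flows.
\end{proposition}
\begin{proof}
First consider an element $x=W(a)$ of any group of flows. We have $T_{x}=L_{a}\phi (L_{a})$ and $T_{x}^{q}=pS_{a}\phi (L_{a})^{q}$. Hence $x^{\circ p}=p\chi (T_{x})(x)$, where $\chi (T_{x})$ is invertible. So $x^{\circ p}=0$ implies $px=0$.

Let $\zeta $ be a primitive $p$-th root of unity, $O=\Z[\zeta ]$ and $\pi =\zeta -1$. Then $|O/\pi O|=p$ and $pO=\pi ^{q}O$. The nilpotent ring $A=\pi O/\pi ^{n+1}O$ is a brace under $a\circ b=a+b+ab$. It has cardinality $p^{n}$ and additive rank $q$. The set $ann(p^{k})$ is an ideal, and $A/ann(p^{k})=\pi O/\pi ^{m+1}O$ with $m=n-kq\geq p$. In this brace $\pi ^{\circ p}=\zeta ^{p}-1=0$, while $p\pi \neq 0$.
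\end{proof}

{\em Remark 2.} Let $k\geq 1$ and $p\geq 5$. The group $O/\pi ^{kq+2}O\oplus \Z/p\Z$ is a brace under $(v,i)\circ (v',i')=(v+\zeta ^{i}v',i+i')$. It has $p^{n}$ elements with $n=kq+3\leq (k+1)q$. Here $(0,1)\in ann(p^{k})$, but $(0,1)*(1,0)=(\pi ,0)\notin ann(p^{k})$. So $ann(p^{k})$ is not an ideal.

\begin{proposition}\label{needed}
For every prime $p\geq 7$ there is a finite brace whose additive group is a $p$-group of rank $p-2$ and which is not a group of flows.
\end{proposition}
\begin{proof}
Let $d=p-3$ and $M=\Z_{p}^{d}$. Let $\theta \in GL(M)$ be $1+p$ times a unipotent Jordan block of size $d$. As in Lemma \ref{lift}, $(\theta -1)^{q}/p\in (\theta -1)\Z_{p}[\theta ]$, and $\Lambda =\log \theta $ is an endomorphism of $M$. On the module $\mathcal B$ of bilinear maps $M\times M\rightarrow M$ define operators $\Theta $ and $D$ by
\begin{align*}
(\Theta \mu )(v,v')&=\theta \mu (\theta ^{-1}v,\theta ^{-1}v')-\mu (v,v'),\\
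(D\mu )(v,v')&=\Lambda \mu (v,v')-\mu (\Lambda v,v')-\mu (v,\Lambda v').
\end{align*}
Then $D=\log (1+\Theta )$. The only eigenvalue of $1+\Theta $ is $(1+p)^{-1}$, so $\Theta $ is invertible over $\Q_{p}$.

Modulo $p$, the operator $1+\Theta $ is a tensor product of three Jordan blocks of size $d$. It can be identified with multiplication by $(1+t_{1})(1+t_{2})(1+t_{3})$ on $\F_{p}[t_{1},t_{2},t_{3}]/(t_{1}^{d},t_{2}^{d},t_{3}^{d})$. Since $3(d-1)\geq q$, we have $(t_{1}+t_{2}+t_{3})^{q}\neq 0$ in this ring. Hence $\Theta ^{q}\not\equiv 0$ and $\Theta ^{p}\equiv 0$ modulo $p$. The latter gives
\[pD\Theta ^{-1}=\sum_{m\geq 1}(-1)^{m-1}\frac{p}{m}\,\Theta ^{m-1}\equiv \Theta ^{q}\pmod p.\]
Choose $\delta \in \mathcal B$ with $\Theta ^{q}\delta \notin p\mathcal B$, and $c\geq 1$ with $p^{c}\Theta ^{-1}\delta \in \mathcal B$. Put $l=2c+1$ and $\mu =p^{l}\Theta ^{-1}\delta $. Then
\[\mu \in p^{c+1}\mathcal B,\qquad \Theta \mu \in p^{l}\mathcal B,\qquad D\mu \notin p^{l}\mathcal B.\]
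Thus $R=M/p^{l}M$, with the product $vv'=\mu (v,v')$, is a ring in which all products of three elements vanish. The map $\theta $ is an automorphism of $R$ with $\theta ^{p^{l}}=1$, but $\Lambda $ is not a derivation of $R$. Let $A=R\oplus \Z/p^{l}\Z$ be the semidirect product brace
\[(v,i)\circ (v',i')=(v+\theta ^{i}(v')+v\,\theta ^{i}(v'),\ i+i').\]
Its additive group has rank $p-2$. Suppose that $A$ is a group of flows.

Let $v=W(a)\in R$. Then $T_{v}=L_{a}\phi (L_{a})$ and $T_{v}^{2}=0$. By (F1) it follows that $L_{a}^{2}=0$, $L_{a}=T_{v}$ and $a=\phi (L_{a})^{-1}(v)\in v+\Z vv$. So $a\in R$ and $T_{a}=T_{v}$. As $W$ is a bijection, we conclude that $L_{a}=T_{a}$ for all $a\in R$.

Next let $x=(0,1)=W(a)$. Since $T_{x}(x)=0$, we have $L_{a}(x)=0$, and so $a=\phi (L_{a})^{-1}(x)=x$. Hence $L_{x}=T_{x}\phi (L_{x})^{-1}$ maps $A$ into $R$. For $v\in R$ we have $v\cdot x=T_{v}(x)=0$. The pre-Lie identity therefore reads $L_{x}L_{v}-L_{v}L_{x}=L_{x\cdot v}$, which says that $L_{x}$ is a derivation of $R$.

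By (F2) and (F3), $L_{x}-\Lambda $ maps $R$ into $ann(p)\cap R=p^{l-1}R$. Since $\mu \in p\mathcal B$, every such additive map is a derivation of $R$. So $\Lambda $ is a derivation of $R$, a contradiction.
\end{proof}

\section{Results quoted from other papers}\label{secquoted}

The first result is contained in Theorem 1.1 of \cite{Tr} and the description of the correspondence which follows it.

\begin{theorem}\label{Trap}\cite{Tr}
Every brace of cardinality $p^{n}$ with $n<p$ is the group of flows (with all $S_{a}=0$) of a left nilpotent pre-Lie ring with the same addition.
\end{theorem}

The next two formulas are consequences of Hall's collection process; see \cite[III.9]{Hu} and \cite[Section 2]{FGJ}.

\begin{theorem}\label{Hall}
Let $K$ be a finite $p$-group.
\begin{enumerate}
\item If $g,h\in K$ and $Y=\langle g,h\rangle $, then $(gh)^{p}\equiv g^{p}h^{p}$ modulo $\gamma _{2}(Y)^{p}\gamma _{p}(Y)$.
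\item If $Y,Y'$ are normal subgroups of $K$, then $[Y^{p},Y']\leq [Y,Y']^{p}\,[Y',{}_{p}Y]$.
\end{enumerate}
\end{theorem}

A finite $p$-group is \emph{regular} if $(gh)^{p}\equiv g^{p}h^{p}$ modulo $\gamma _{2}(\langle g,h\rangle )^{p}$ for all $g,h$. Subgroups and factor groups of regular groups are regular.

\begin{theorem}[P.~Hall; see {\cite[III.10]{Hu}}]\label{regular}
Let $K$ be a regular $p$-group. Then every element of $K^{p}$ is a $p$-th power, and the elements of order dividing $p$ form a subgroup of order $|K:K^{p}|$. Moreover, $g^{p}=h^{p}$ if and only if $(g^{-1}h)^{p}=1$.
\end{theorem}

We use the following case of the Lazard correspondence; see \cite[Chapters 9 and 10]{Kh}.

\begin{theorem}\label{Lazard}
Let $\mathfrak n$ be a finite associative $\F_{p}$-algebra with $\mathfrak n^{p}=0$. Then the truncated logarithm maps every subgroup of $1+\mathfrak n$ onto a Lie subalgebra of $\mathfrak n$.
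\end{theorem}

The last statement combines Proposition 1.16 and Theorem 3.6 of \cite{DDMS} with the fact that closed subgroups of $GL_{d}(\Z_{p})$ are finitely generated \cite[Chapter 5]{DDMS}.

\begin{theorem}\label{DDMS}
Let $p$ be odd, and let $K$ be a closed pro-$p$ subgroup of $GL_{d}(\Z_{p})$ with $[K,K]\leq K^{p}$. Then the sets $K_{m+1}=\{g^{p^{m}}:g\in K\}$, $m\geq 0$, are subgroups, and $[K_{i},K_{j}]\leq K_{i+j}$.
\end{theorem}

\end{document}
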